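\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs,tabularx}
\usepackage{float,algpseudocode}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Rrho}{R_{\rho}}
\newcommand{\Threshold}{\textnormal{\textsc{Threshold}}}
\newcommand{\Height}{\textnormal{\textsc{Height}}}
\newcommand{\Timer}{\textnormal{\textsc{Timer}}}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

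\title{Online Covering with Maximum Delay:\\A Short Proof by Gap Charging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit online covering with subadditive purchase costs and one
maximum-delay charge per service. Lu, Ren, and Liu proved that a batch
oracle with realization factor $\rho$ gives the competitive ratio
$\rho+1$ for a deterministic algorithm and $1/(1-e^{-1/\rho})$ for a
randomized one. We derive both bounds from a single elementary lemma that
charges the gaps between arrivals to an arbitrary offline schedule. The
proof needs no offline normal form, no potential function, and no
exceptional treatment of ties. It never compares two oracle values, so
the hypotheses that the oracle is monotone and subadditive can be
dropped. Every deterministic $\rho$-approximation algorithm for the
static problem therefore gives both ratios, with linearly many calls.
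\end{abstract}

\section{Introduction}
\label{sec:intro}

In online covering with maximum delay, requests arrive over time and are
cleared in batches. Buying an action $S$ at time $t$ to clear a batch $B$
costs
\[
    c(S)+\max_{i\in B}(t-a_i),
\]
where $a_i$ is the arrival time of request $i$. The goal is to minimize
the total over all services. In weighted vertex cover, for example, the
requests are edges and the actions are vertex sets.

Lu, Ren, and Liu~\cite{lu2026covering} reduced this problem to static
batch optimization whenever the purchase cost is subadditive. Their
deterministic bound comes from interval charging. Their randomized bound
takes a separate and longer route, through a process of merging blocks, a
potential function, and a normal form for offline schedules.

Is the second route necessary? We show that it is not. After time is cut
at the arrivals, the charging argument takes a few lines, and the same
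few lines prove the randomized bound.

\subsection{Results and scope}

Write $\kappa(A)$ for the least price of an action covering the types in
$A$, and assume that $\kappa$ is subadditive. An oracle with realization
factor $\rho\ge1$ answers a query $A$ with a number $g(A)\le\kappa(A)$ and
an action that covers $A$ at price at most $\rho g(A)$.

\begin{theorem}[Oracle framework]
\label{thm:intro}
Every oracle with realization factor $\rho$ yields a deterministic
algorithm with strict competitive ratio $\rho+1$, and a randomized
algorithm with strict competitive ratio
\[
        \Rrho:=\frac1{1-e^{-1/\rho}}
\]
against an oblivious adversary. The algorithms are causal and are not
told when the input ends. On an input with $n\ge1$ distinct arrival
times, they make at most $n$ and $2n-1$ oracle calls, respectively.
\end{theorem}

This contains the main theorem of~\cite{lu2026covering} (Theorem~1.1
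there, made formal in Theorems~4.2 and~5.4). That theorem also requires
$g$ to be monotone and, for the randomized bound, subadditive. We use
neither condition. Table~\ref{tab:compare} compares the two proofs.

For $\rho=1$ the ratios are $2$ and $e/(e-1)$. The matching lower bounds
and the offline algorithms in~\cite{lu2026covering} are separate results,
which we neither use nor reprove. Our proof of Theorem~\ref{thm:intro}
relies on no outside result.

\begin{table}[t]
\centering\small
\begin{tabularx}{\textwidth}{@{}lYY@{}}
\toprule
Step & Proof in~\cite{lu2026covering} & Present proof\\
\midrule
Offline schedule & Put in normal form (Lemma~3.1) & Taken as given\\
Deterministic certificate & Interval charging (Lemma~4.1)
  & Gap charging\\
Randomized certificate & Potential identity and batch inequality
  (Lemmas~5.2, 5.3) & The same gap charging, averaged\\
Randomized feasibility & Invariant with a null-set fallback (Lemma~5.1)
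  & Holds by definition, for every seed\\
Conditions on $g$ & Positive, monotone, subadditive & Nonnegative\\
\bottomrule
\end{tabularx}
\caption{The ingredients of the two proofs. Lemma numbers refer
to~\cite{lu2026covering}. Both proofs assume that the true cost $\kappa$
is subadditive, and both average over the same exponential density.}
\label{tab:compare}
\end{table}

\subsection{Algorithms and analysis}

Both algorithms set a timer after each arrival and serve the whole queue
if it expires before the next arrival. The deterministic timer expires
when the oldest request has age at least $g(\text{queue})$. The
randomized algorithm follows one of a family of deterministic copies,
indexed by $x\in[0,1)$. The timer of copy $x$ is the integral, over
$y<x$, of the oracle value of the queue of copy $y$. Thus the total delay
of copy $x$, as a function of $x$, has derivative equal to the total
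oracle value that the copy buys. Exponential averaging then reduces the
expected cost to the total delay at the endpoint $x=1$.

To bound this delay, fix an offline schedule and consider a gap between
consecutive arrivals. If an offline request waits through the entire gap,
the offline delay pays for the gap. Otherwise, by the end of the gap the
offline schedule has bought a cover of every copy's queue. The batches of
any one copy occupy disjoint time windows, so that copy charges each
offline purchase at most once. Averaging over the copies finishes the
proof.

\subsection{Related work}

The closest work is~\cite{lu2026covering}, and our algorithms are theirs
in substance. The deterministic rule is their \Threshold, with an
inequality in the trigger. The randomized rule is a closed-form
description of their \Height\ algorithm, with the same threshold
distribution (Section~\ref{sec:height}). Our charging lemma is a discrete
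version of the idea behind their deterministic Lemma~4.1. What we add is
the description by timers, the observation that charging applies to each
copy separately, and the resulting removal of the hypotheses on $g$.

Dooly et al.~\cite{dooly2001} treated a single request type with a timer
that restarts at each arrival. The exponential density goes back to the
ski-rental analysis of Karlin et al.~\cite{karlin1994}. Drawing one member
of a family of deterministic algorithms, and relating the costs of the
members by an integral, is the method of Karlin, Kenyon, and
Randall~\cite{karlin2003} for TCP acknowledgment. Bhore et
al.~\cite{bhore2026} consider acknowledgment under more general delay
functions.

For maximum delay, Lu, Ren, Liu, and Tang~\cite{lu2026mla} obtained $2$
and $e/(e-1)$ for submodular costs, using timers computed by a dynamic
program. The idea of a function whose slope is the purchase cost appears
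in their analysis as well. In a model with a moving server, the same
authors handle a nonmonotone batch estimate deterministically by taking
its running maximum~\cite{lu2026service}.

\paragraph{Organization.}
Section~\ref{sec:model} fixes the model, and Section~\ref{sec:offline}
proves the charging lemma. Sections~\ref{sec:det} and~\ref{sec:random}
prove the two halves of Theorem~\ref{thm:intro}.
Section~\ref{sec:applications} applies it to arbitrary approximation
algorithms, and Section~\ref{sec:height} translates our notation into
that of \Height.

\section{Static Services and Batch Oracles}
\label{sec:model}

\subsection{Service model}

We work in the model of~\cite{lu2026covering}. There are finitely many
types and finitely many actions. An action $S$ has a price $c(S)\ge0$ and
covers a fixed set of types. An input is a finite collection of requests,
each with an arrival time and a type. Executing $S$ serves all pending
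requests whose types it covers. This service costs $c(S)$, its
\emph{purchase}, plus the age of the oldest request served, its
\emph{delay}. At equal times, arrivals precede services. A schedule is
feasible if it serves each request at some finite time, and $\OPT$ is the
infimum of the costs of feasible schedules.

For a nonempty set $A$ of types, $\kappa(A)$ is the least price of an
action covering $A$. We assume that such an action exists and that
$\kappa(A\cup B)\le\kappa(A)+\kappa(B)$, where $\kappa(\varnothing)=0$.
Only the following consequence is used:
\begin{equation}
 \kappa(A)\le c(S_1)+\dots+c(S_r)
 \qquad\text{whenever $S_1,\dots,S_r$ together cover $A$.}
 \label{eq:cover}
\end{equation}
It holds because $A$ is the union of the parts $A_i$ covered by the
$S_i$, and $\kappa(A_i)\le c(S_i)$. A function of a set of types is
applied to a set of requests by taking their types.

The empty input costs nothing, so let $b_1<\dots<b_n$ be the arrival
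times, with $n\ge1$, and put $b_{n+1}=\infty$. The \emph{cohort} $C_k$
consists of the requests arriving at $b_k$. \emph{Gap $k$} is the
interval $[b_k,b_{k+1})$, and $\delta_k=b_{k+1}-b_k>0$ is its length.

\subsection{Oracle and competitive guarantees}

\begin{definition}[Batch oracle]
\label{def:oracle}
An oracle with realization factor $\rho\ge1$ assigns to each nonempty set
$A$ of types a number $g(A)$ and an action $S_g(A)$ covering $A$, such
that
\[
 0\le g(A)\le\kappa(A)
 \qquad\text{and}\qquad
 c(S_g(A))\le\rho g(A).
\]
One call returns both $g(A)$ and $S_g(A)$.
\end{definition}

Since $g(A)=0$ is allowed, types of cost zero need no preprocessing. An
algorithm is \emph{strictly $R$-competitive} if $\E[\ALG]\le R\OPT$ on
every input fixed independently of its random choices.

\subsection{Timer schedules}

A \emph{timer schedule} maintains a queue, starting with $Q_1=C_1$. At
time $b_k$ it chooses a finite timer $w_k\ge0$. If $w_k<\delta_k$, it
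executes $S_g(Q_k)$ at time $b_k+w_k$, and $Q_{k+1}=C_{k+1}$. Otherwise
$Q_{k+1}=Q_k\cup C_{k+1}$. Every queue therefore has the form
$Q_k=C_j\cup\dots\cup C_k$. The schedule is feasible because
$\delta_n=\infty$. It is causal, and needs no end-of-input signal,
provided that $w_k$ depends only on the input up to time $b_k$.

The time waited and the oracle value bought in gap $k$ are
\[
 d_k=\min\{w_k,\delta_k\},\qquad p_k=g(Q_k)\,\ind\{w_k<\delta_k\}.
\]
A batch $C_j\cup\dots\cup C_k$ has delay
$\delta_j+\dots+\delta_{k-1}+w_k=d_j+\dots+d_k$. Hence the total delay is
$\sum_kd_k$, and the cost of the schedule is at most
\begin{equation}
 \sum_k d_k+\rho\sum_k p_k.
 \label{eq:cost}
\end{equation}

\section{Offline Charging}
\label{sec:offline}

Fix any feasible offline schedule, with total purchase $P^*$ and total
delay $D^*$. Call an index $k$ \emph{clear} if this schedule serves all of
$C_1\cup\dots\cup C_k$ before time $b_{k+1}$. Let $K$ be the set of clear
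indices.

\begin{lemma}[Gap charging]
\label{lem:charge}
For every timer schedule:
\begin{enumerate}
\item[(a)] $\sum_{k\notin K}d_k\le\sum_{k\notin K}\delta_k\le D^*$.
\item[(b)] If $J\subseteq K$ and the queues $Q_k$, $k\in J$, are pairwise
disjoint sets of requests, then $\sum_{k\in J}g(Q_k)\le P^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $k\notin K$, some request waits offline throughout gap $k$. The
gap then lies in the time interval from the oldest arrival of an offline
batch to that batch's service. These intervals have total length $D^*$,
and the gaps are disjoint.

(b) Let $k\in J$ and $Q_k=C_j\cup\dots\cup C_k$. Since $k$ is clear, every
request of $Q_k$ is served offline in the window $[b_j,b_{k+1})$.
By~\eqref{eq:cover}, the offline purchases in this window total at least
$\kappa(Q_k)\ge g(Q_k)$. Disjoint queues have disjoint windows.
\end{proof}

\section{A Deterministic Threshold Algorithm}
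\label{sec:det}

Let $\alpha_k$ be the age at time $b_k$ of the oldest request in $Q_k$.
The algorithm \Threshold\ is the timer schedule with
\[
 w_k=\max\{0,\ g(Q_k)-\alpha_k\}.
\]
It is causal and makes one oracle call per arrival time.

\begin{lemma}[Deterministic certificate]
\label{lem:det}
The total delay of \Threshold\ is at most $\OPT$.
\end{lemma}

\begin{proof}
Consider a served batch $C_j\cup\dots\cup C_k$ that waits for a positive
time in some clear gap, and let $m\in\{j,\dots,k\}$ be the last such gap.
Then $w_m>0$, so the batch's total wait in clear gaps is at most
\[
 d_j+\dots+d_m\le\alpha_m+w_m=g(Q_m).
\]
The queues $Q_m$ chosen for different batches are disjoint. Thus
$\sum_{k\in K}d_k\le P^*$ by Lemma~\ref{lem:charge}(b). Adding
Lemma~\ref{lem:charge}(a) bounds the total delay by $P^*+D^*$, and the
offline schedule was arbitrary.
\end{proof}

\begin{theorem}[Deterministic bound]
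\label{thm:det}
\Threshold\ is strictly $(\rho+1)$-competitive.
\end{theorem}

\begin{proof}
A service in gap $k$ has delay $\alpha_k+w_k\ge g(Q_k)$, so its purchase
is at most $\rho$ times its delay. Now use Lemma~\ref{lem:det}.
\end{proof}

\section{A Randomized Timer Algorithm}
\label{sec:random}

\subsection{Virtual copies and their timers}

For each $x\in[0,1)$ we define a timer schedule, called \emph{copy $x$},
and write $Q_k(x)$, $w_k(x)$, $d_k(x)$, and $p_k(x)$ for its data. The
copies are defined together, by induction on $k$, through the rule
\begin{equation}
 w_k(x)=\int_0^x g(Q_k(y))\,dy.
 \label{eq:timer}
\end{equation}
We also use this formula at $x=1$, and put
$d_k(1)=\min\{w_k(1),\delta_k\}$.

The function $w_k$ is continuous and nondecreasing, and
$w_k(0)=0<\delta_k$. The copies that serve in gap $k$ therefore form an
interval $[0,h_k)$ with $0<h_k\le1$, and
\begin{equation}
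 Q_{k+1}(x)=
 \begin{cases}
  C_{k+1},&x<h_k,\\
  Q_k(x)\cup C_{k+1},&x\ge h_k.
 \end{cases}
 \label{eq:update}
\end{equation}
By induction each $Q_k$ is a step function of $x$, so~\eqref{eq:timer} is
well defined. It depends only on the input up to time $b_k$, so every
copy is causal. The randomized algorithm follows one random copy.

\begin{algorithm}[htbp]
\caption{\Timer$(g,S_g,\rho)$}
\label{alg:timer}
\begin{algorithmic}[1]
\State Draw $\Theta\in[0,1)$ once, with density
  $f(x)=e^{x/\rho}/\bigl(\rho(e^{1/\rho}-1)\bigr)$.
\State After the arrival at $b_k$, execute $S_g(Q_k(\Theta))$ at time
  $b_k+w_k(\Theta)$, unless another cohort arrives by then.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Delay identity]
\label{lem:identity}
For all $k$ and all $x\in[0,1]$, we have $d_k(x)=\int_0^xp_k(y)\,dy$.
\end{lemma}

\begin{proof}
The integrand equals $g(Q_k(y))$ for $y<h_k$ and vanishes otherwise, so
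the integral is $w_k(\min\{x,h_k\})$. If $x\le h_k$, this is
$w_k(x)\le\delta_k$. If $x>h_k$, then $h_k<1$, and continuity gives
$w_k(h_k)=\delta_k\le w_k(x)$.
\end{proof}

\subsection{Virtual delay as a lower bound}

Let $D(x)=\sum_kd_k(x)$. For $x<1$ this is the total delay of copy $x$.

\begin{lemma}[Randomized certificate]
\label{lem:random}
$D(1)\le\OPT$.
\end{lemma}

\begin{proof}
The batches served by any one copy $y$ are disjoint, so
$\sum_{k\in K}p_k(y)\le P^*$ by Lemma~\ref{lem:charge}(b). Using
Lemma~\ref{lem:identity} in the clear gaps and
Lemma~\ref{lem:charge}(a) in the others, we obtain
\[
 D(1)\le\int_0^1\sum_{k\in K}p_k(y)\,dy+\sum_{k\notin K}\delta_k
 \le P^*+D^*.
\]
This holds for every feasible offline schedule.
\end{proof}

\subsection{Expected cost}

\begin{theorem}[Randomized bound]
\label{thm:random}
\Timer\ is strictly $\Rrho$-competitive against an oblivious adversary.
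\end{theorem}

\begin{proof}
By Lemma~\ref{lem:identity}, $D$ is continuous and piecewise linear,
$D(0)=0$, and $D'(x)=\sum_kp_k(x)$ at all but finitely many points. The
function $D$ does not depend on $\Theta$. Hence~\eqref{eq:cost} gives
\[
 \E[\ALG]\le\int_0^1\bigl(D(x)+\rho D'(x)\bigr)f(x)\,dx
 =\frac{1}{e^{1/\rho}-1}\int_0^1\bigl(e^{x/\rho}D(x)\bigr)'\,dx
 =\Rrho D(1).
\]
Lemma~\ref{lem:random} completes the proof.
\end{proof}

\subsection{A two-arrival example}

Take types $u,v$ with $\kappa(\{v\})=1$ and
$\kappa(\{u\})=\kappa(\{u,v\})=2$, and use the exact oracle. Request $u$
at time $0$ and $v$ at time $1$. Then $w_1(x)=2x$ and $h_1=1/2$. A copy
$x<1/2$ has $w_2(x)=x$, so it buys $3$ and waits $3x$ in total. A copy
$x\ge1/2$ has $w_2(x)=2x-1/2$, so it buys $2$ and waits $2x+1/2$. In both
ranges the purchase is the slope of the delay, and $D(1)=5/2\le3=\OPT$.

\subsection{Finite execution and oracle calls}
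\label{sec:execution}

Store the step function $Q_k$ as a list of intervals $[a,a')$, called
\emph{pieces}, each labelled by the oldest cohort in its queue. Initially
the only piece is $[0,1)$. By~\eqref{eq:update}, the next arrival deletes
the pieces contained in $[0,h_k)$, shortens at most one other piece, and
creates the piece $[0,h_k)$. Thus $n$ pieces are created in all.

During gap $k$, scan the pieces from left to right in real time. Query
the piece $[a,a')$ at time $b_k+w_k(a)$, provided that the next cohort has
not yet arrived. The answer determines $w_k$ on $[a,a']$, and hence the
time of the next query. If the piece contains $\Theta$, the answer also
gives the actual service time and action. When the next cohort arrives,
the answers obtained so far determine $h_k$.

The pieces queried in gap $k$ are those with $a<h_k$. All but at most one
of them lie inside $[0,h_k)$ and are never used again. Such final queries
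number at most $n$, one for each piece. There is at most one other query
per gap, and none in the last gap, where $h_n=1$. So \Timer\ makes at most
$2n-1$ oracle calls. As in~\cite{lu2026covering}, we assume exact real
arithmetic and exact sampling of $\Theta$. Together with
Theorems~\ref{thm:det} and~\ref{thm:random}, this count proves
Theorem~\ref{thm:intro}.

\section{Covering Applications}
\label{sec:applications}

Every oracle in~\cite{lu2026covering} satisfies
Definition~\ref{def:oracle}, so the online upper bounds given there for
vertex cover, hypergraph vertex cover, and family-service Set Cover
follow. It is no longer necessary to exhibit a relaxation.

\begin{corollary}[Black-box transfer]
\label{cor:blackbox}
Suppose that a deterministic algorithm returns, for each nonempty $A$, an
action $S(A)$ covering $A$ with $c(S(A))\le\rho\kappa(A)$. Then the strict
ratios $\rho+1$ and $\Rrho$ are achievable with $O(n)$ runs of that
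algorithm.
\end{corollary}

\begin{proof}
Set $g(A)=c(S(A))/\rho$ and $S_g=S$ in Theorem~\ref{thm:intro}.
\end{proof}

For example, let the types be the vertices of a connected, rooted graph
with nonnegative edge weights, and let the actions be the trees that
contain the root. The union of two such trees is connected, so $\kappa$
is subadditive. For each fixed $\varepsilon>0$, Steiner tree has a
deterministic polynomial-time
$(\ln4+\varepsilon)$-approximation~\cite{byrka2013}. For small
$\varepsilon$, the corollary gives a deterministic ratio below $2.39$ and
a randomized ratio below $1.95$.

\section{Relation to the Height Algorithm}
\label{sec:height}

This section is for comparison only. In \Height, requests enter at height
zero, and the lowest block $B$ rises at speed $1/g(B)$, absorbing the
blocks it meets. Apart from endpoint conventions, $Q_k(x)$ is the set of
requests below height $x$ just after $b_k$, and $w_k(x)$ is the time the
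lowest block then needs to reach $x$. The potential
of~\cite{lu2026covering} at that moment is $w_k(1)$, and the total virtual
active time is $D(1)$.

The earlier proof bounds the jumps of this potential over each batch of a
normalized offline optimum. It must therefore compare the values of $g$
on different sets, which is where monotonicity and subadditivity of $g$
enter. Lemma~\ref{lem:random} instead fixes one height and compares each
batch served at that height directly with the offline purchases. Only
$g\le\kappa$ and~\eqref{eq:cover} are needed for that comparison.

\section{Concluding Remarks}

One charging lemma accounts for both competitive ratios, and the only
structural assumption is subadditivity of the true purchase cost. The
question raised in~\cite{lu2026covering}, whether efficient algorithms
for general weighted vertex cover can beat $3$ or
$\sqrt e/(\sqrt e-1)$ by a constant, is not settled here. By
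Corollary~\ref{cor:blackbox}, any better deterministic static
approximation on a class of graphs closed under subgraphs improves both
online ratios on that class.

\end{document}
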